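# A short proof of the Dirac-type theorem for spanning tight hypertrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pavez-Signé, Sanhueza-Matamala and Stein proved that every $n$-vertex $k$-uniform hypergraph of minimum codegree at least $(1/2+o(1))n$ contains every spanning tight tree of bounded degree. We give a short elementary proof whose only outside tool is the Chernoff–Hoeffding bound. It needs no regularity lemma, no matching theorem and no connecting lemma for tight walks. The same method proves their theorem for quasirandom hypergraphs.

## 1. Introduction

A *$k$-graph* is a $k$-uniform hypergraph. Its *minimum codegree* $\delta_{k-1}$ is the minimum, over all sets of $k-1$ vertices, of the number of edges containing the set. A *tight $k$-tree* is built from a single edge by repeatedly adding a new vertex $y$ and a new edge, consisting of $y$ and $k-1$ vertices of an existing edge. We write $\Delta_1(T)$ for the maximum number of edges of $T$ at a vertex.

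**Theorem 1** (Pavez-Signé, Sanhueza-Matamala and Stein [9])**.** *For all $k,\Delta\ge2$ and $\gamma>0$ there is $n_0$ such that every $k$-graph $H$ on $n\ge n_0$ vertices with $\delta_{k-1}(H)\ge(1/2+\gamma)n$ contains every tight $k$-tree $T$ on $n$ vertices with $\Delta_1(T)\le\Delta$.*

### Previous work

The constant $1/2$ is best possible [9]. The case $k=2$ is due to Komlós, Sárközy and Szemerédi [7], and the case of tight paths to Rödl, Ruciński and Szemerédi [11]. For $k=2$, proofs of stronger statements without the regularity lemma were given by Csaba, Levitt, Nagy-György and Szemerédi [3] and by Kathapurkar and Montgomery [6].

For general $k$, I know of two proofs.

- The original proof [9] uses the weak hypergraph regularity lemma and an almost perfect matching in the reduced hypergraph. It also uses layerings and pseudopaths in hypertrees, a connecting lemma for tight walks of prescribed length, supersaturation, and a lemma that routes the tree through preselected absorbers.
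- The same authors later proved a generalisation to hypergraphs with suitable tree decompositions [10]. That proof invokes lemmas from [9], the hypergraph regularity method, and matching results of Keevash and Mycroft.

The bandwidth theorem of Lang and Sanhueza-Matamala [8] avoids regularity. However, it embeds blow-ups of cycles with clusters of size at most $(\log\log n)^c$, so it does not cover trees of logarithmic diameter.

### What is new

The contribution is a self-contained proof of Theorem 1 at full strength (Sections 2–5). After cutting $T$ into small pieces, it has three steps.

1. **A random start.** A random greedy embedding of the first few pieces already contains all the absorbers needed to finish an almost spanning embedding. No absorbers are selected in advance or connected up.
2. **Folding.** A piece can be embedded with about half of its vertices, or more, in an *arbitrary* set of linear size. To show this we fold the piece, by an explicit map, onto a bounded hypergraph that can be mapped into $H$ greedily. This replaces the layerings, the connecting lemma and supersaturation.
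3. **A sweep.** We go through the parts of a random partition of $V(H)$, using up to about half of each part to clear the vertices left in earlier parts. This replaces the regularity lemma and the matching.

To my knowledge, the folding map and the sweep are new. The swap performed by an absorber is that of [9], which follows [1, 2]. For $k=2$, Kathapurkar and Montgomery [6] obtain such absorbers from a random embedding. The principle that many copies of a bounded hypergraph give a blow-up of it goes back to Erdős [4] and is used in [9]; here a deletion argument suffices. Cutting a tree into small subtrees is standard.

## 2. Setup

Fix $H$ and $T$ as in Theorem 1 and put $V=V(H)$. Constants, including those in $O(\cdot)$, depend only on $k,\Delta,\gamma$, and $n$ is sufficiently large. We use the Chernoff–Hoeffding bound [5] in this form: a sum of at most $n$ independent $\{0,1\}$-valued random variables differs from its mean by more than $\delta n$ with probability at most $2e^{-2\delta^2n}$.

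### The host

Call a subset of $V$ *allowed* if it is an edge of $H$ or has fewer than $k$ elements. This convention lets us ignore repeated vertices. Throughout, $S$ and $S'$ denote subsets of $V$ with fewer than $k$ elements. Put
$$N(S)=\{v\in V: S\cup\{v\}\text{ is allowed}\}.$$
Then $|N(S)|\ge(1/2+\gamma)n$, and hence
$$|N(S)\cap N(S')|\ge2\gamma n\qquad\text{for all }S,S'.\tag{1}$$

An *embedding* of a set $Y\subseteq V(T)$ is an injection $Y\to V$ that maps each edge of $T$ inside $Y$ to an allowed set, and therefore to an edge of $H$. Vertices outside its image are *unused*.

### The tree

Two vertices of $T$ are *neighbours* if they lie in a common edge, and distances refer to this relation. Put $D=k\Delta$. Each vertex has fewer than $D$ neighbours, so at most $D^s$ vertices lie within distance $s$ of it.

Order $V(T)$ as in the construction of $T$, starting with the first edge in any order. Let $a(y)$ be the set of earlier neighbours of $y$, and put $e_y=a(y)\cup\{y\}$. Adding a vertex never makes two old vertices neighbours. So $e_y$ is the edge added with $y$, or an initial segment of the first edge. Thus:

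**(T1)** Each $e_y$ is contained in an edge, and each edge equals $e_y$ for its last vertex $y$.

In particular $|a(y)|<k$, so greedy colouring gives a map $c:V(T)\to[k]$ under which neighbours have different colours. Also, an embedding $\varphi$ of the vertices before $y$ can be extended by mapping $y$ to any unused vertex of $N(\varphi(a(y)))$.

If $y$ is not the first vertex, its *parent* $p(y)$ is the last vertex of $a(y)$. The other vertices of $a(y)$ are earlier neighbours of $p(y)$, so:

**(T2)** $a(y)\subseteq e_{p(y)}$.

The parent relation makes $V(T)$ an ordinary rooted tree in which each vertex has fewer than $D$ children. While at least $\sqrt n$ vertices remain, take a deepest vertex with at least $\sqrt n$ remaining descendants, itself included, and remove these descendants as one *piece*. Any vertices left at the end form one more piece. There are at most $\sqrt n+1$ pieces, each of size at most $D\sqrt n$.

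Reorder $V(T)$ by listing the pieces in reverse order of removal, keeping the order inside each piece. Every vertex still comes after its parent. By (T2), $a(y)$ consists of ancestors of $y$, so neighbours keep their relative order. Hence $a(y)$, $p(y)$, (T1) and (T2) are unaffected. We use this order from now on. By construction, and by induction using (T2):

**(T3)** If $J$ is a piece with first vertex $r$, then $p(y)\in J$ for all $y\in J\setminus\{r\}$, and $e_y\subseteq J\cup a(r)$ for all $y\in J$.

Finally, let $I$ be a union of the first few pieces with $\gamma n/4\le|I|\le\gamma n/2$.

## 3. A random start

Put $\eta=\gamma^{\Delta+2}/(10D^2)$.

**Lemma 2.** *There is an embedding $\varphi_0$ of $I$ with the following property. If $\varphi_0$ extends to an embedding of an initial segment of $V(T)$ that leaves at most $\eta n$ vertices unused, then $H$ contains $T$.*

*Proof.* By (T3), only $O(\sqrt n)$ vertices of $I$ have a neighbour outside $I$. From the other vertices of $I$, greedily choose a set $X$ of at least $\gamma n/(5D^2)$ vertices at pairwise distance at least $3$.

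Embed $I$ in order, choosing $\varphi_0(y)$ uniformly at random among the unused vertices of $N(\varphi_0(a(y)))$. For $v\in V$, say that $x\in X$ *absorbs* $(S,v)$ if

- $\varphi_0(x)\in N(S)$, and
- $\varphi_0(e\setminus\{x\})\cup\{v\}$ is allowed for every edge $e$ of $T$ containing $x$.

Fix $(S,v)$. For each $x\in X$ these are at most $\Delta+1$ conditions. Assign the first condition to $x$. Assign the condition for $e$ to the last vertex $y$ of $e\setminus\{x\}$; it says that
$$\varphi_0(y)\in N\bigl(\varphi_0(e\setminus\{x,y\})\cup\{v\}\bigr).$$
No vertex $y$ is assigned two conditions. Indeed, $x$ must be the unique vertex of $X$ within distance $1$ of $y$. If $y\ne x$, then by (T1) the edge $e$ must be $e_z$, where $z$ is the later of $x$ and $y$.

A condition assigned to $y$ has the form $\varphi_0(y)\in N(S')$, where $S'$ is known before $y$ is embedded. By (1), its probability $\pi$, given all earlier choices, satisfies $\pi\ge(2\gamma n-|I|)/n\ge\gamma$. If the condition holds, *mark* it with probability $\gamma/\pi$. Each condition is then marked with probability exactly $\gamma$ whatever happened before, so the marks are independent.

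The number of $x\in X$ with all conditions marked is therefore a sum of independent indicators, with mean at least $\gamma^{\Delta+1}|X|\ge2\eta n$. There are $O(n^k)$ pairs $(S,v)$. By the Chernoff–Hoeffding bound and a union bound, we can fix $\varphi_0$ so that every pair is absorbed by at least $\eta n$ vertices of $X$.

Now let $\varphi$ be an extension as in the statement. We embed the at most $\eta n$ remaining vertices in order, moving one vertex of $X$ at each step. Let $y$ be the next vertex and let $v\in V$ be unused. Fewer than $\eta n$ vertices have been moved, so some unmoved $x\in X$ absorbs $(\varphi(a(y)),v)$. Move $x$ to $v$, and map $y$ to $\varphi_0(x)$.

The neighbours of $x$ lie in $I\setminus X$ and have never moved, so the edges containing $x$ are still mapped to edges. Since $y\notin I$, we have $x\notin a(y)$, so $e_y$ is also mapped to an edge. We again have an embedding, and we continue until all of $T$ is embedded. ∎

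## 4. Folding a piece

**Lemma 3.** *Let $\varepsilon>0$ be a constant. Let $J$ be a piece outside $I$, and let $\varphi$ be an embedding of the vertices before $J$. Let $A,B,R$ be sets of unused vertices such that*

*(i) at least $(\varepsilon n)^k$ tuples in $A^{k-1}\times B$ form allowed sets, and*

*(ii) $|N(S)\cap N(S')\cap R|\ge\varepsilon n$ for all $S,S'$.*

*Then there is a partition $J=J_A\cup J_B\cup J_R$ with $|J_A|\ge|J_B|$ and $|J_R|=O(1)$ such that $\varphi$ extends to an embedding that maps $J_A,J_B,J_R$ into $A,B,R$ respectively.*

*Proof.* Let $r$ be the first vertex of $J$ and put $F=a(r)$. Call an edge of $T$ *new* if its last vertex is in $J$. By (T1) and (T3), new edges lie in $J\cup F$.

**Step 1: the folding map.** Let $d(x)$ be the distance from $x$ to $F$. Call $x\in J\cup F$ *near* if $d(x)<2c(x)$, and *far* otherwise. All vertices of $F$ are near. Let $J_R$ be the set of near vertices of $J$, so that $|J_R|\le kD^{2k-1}$. Let $j\in[k]$ be a colour with the fewest far vertices. Let $J_B$ be the set of far vertices of colour $j$, and let $J_A$ be the set of all other far vertices. Then $|J_A|\ge|J_B|$.

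Regard the colours as $k$ new vertices, and define $h:J\cup F\to F\cup J_R\cup[k]$ by
$$h(x)=\begin{cases}x&\text{if $x$ is near},\\ c(x)&\text{if $x$ is far}.\end{cases}$$
Neighbours have different images under $h$. The reason for giving each colour its own distance threshold is the following claim.

> **Claim.** For each $y\in J_R$, the new edges whose last near vertex is $y$ have at most two different images under $h$.

Let $e$ be such an edge. Its near vertices are $y$ and earlier neighbours of $y$. They therefore lie in $e_y$, which has at most one vertex of each colour. So $h(e)$ is determined by the set of colours that are far in $e$. The vertex $x\in e$ of colour $i$ satisfies $|d(x)-d(y)|\le1$. It is therefore far if $2i\le d(y)-1$ and near if $2i\ge d(y)+2$. This leaves at most one colour undecided, which proves the claim.

**Step 2: many maps of the folded piece.** Call a map $\psi:F\cup J_R\cup[k]\to V$, not necessarily injective, *good* if

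- $\psi=\varphi$ on $F$;
- $\psi(J_R)\subseteq R$, $\psi(j)\in B$, and $\psi(i)\in A$ for all $i\in[k]\setminus\{j\}$;
- $\psi(h(e))$ is allowed for every new edge $e$.

Put $q=|J_R|+k=O(1)$. We show that there are at least $(\varepsilon n)^q$ good maps.

By (i), there are at least $(\varepsilon n)^k$ ways to choose $\psi$ on $[k]$ with $\psi([k])$ allowed. This deals with the new edges that have only far vertices. Every other new edge has its last near vertex in $J_R$. Indeed, if a new edge meets $F$, then its last vertex has distance $1$ from $F$ and is near.

Now choose $\psi(y)\in R$ for the vertices $y\in J_R$ in order. Each new edge $e$ with last near vertex $y$ requires
$$\psi(y)\in N\bigl(\psi(h(e)\setminus\{y\})\bigr),$$
where the right-hand side is already determined. By the claim there are at most two different requirements. By (ii), there are at least $\varepsilon n$ choices for $\psi(y)$. This gives the stated count.

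**Step 3: unfolding.** View the good maps as points of the grid $V^{J_R\cup[k]}$. A *line* is a set of $n$ points obtained by fixing all coordinates but one. There are $qn^{q-1}$ lines. While some line contains at least one and at most $|J|$ of the remaining good maps, delete these maps. Each line is emptied at most once, so the number of deleted maps is at most
$$qn^{q-1}|J|\le qDn^{q-1/2}<(\varepsilon n)^q.\tag{2}$$
We are left with a nonempty family $\Psi$ of good maps such that every line meeting $\Psi$ contains more than $|J|$ members of $\Psi$.

For each $y\in J$ in order, we choose an unused vertex $\varphi(y)$ and a map $\psi_y\in\Psi$ such that
$$\varphi=\psi_y\circ h\quad\text{on }e_y.\tag{3}$$
Start with some $\psi\in\Psi$ such that $\varphi=\psi\circ h$ on $a(y)$. If $y=r$, any member of $\Psi$ will do. Otherwise $\psi_{p(y)}$ will do, by (T2) and (T3).

The line through $\psi$ along the coordinate $h(y)$ contains more than $|J|$ members of $\Psi$. Their values at $h(y)$ are distinct and lie in $A\cup B\cup R$, so one of these values is still unused. Let $\psi_y$ be the corresponding map, and put $\varphi(y)=\psi_y(h(y))$. Since $h(y)\notin h(a(y))$, equation (3) holds.

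The resulting map $\varphi$ is injective. By (3), it sends $J_A,J_B,J_R$ into $A,B,R$, and it sends every new edge to an allowed set. ∎

## 5. The sweep: proof of Theorem 1

Embed $I$ by the map $\varphi_0$ of Lemma 2. Put
$$t=\lceil3/\eta\rceil,\qquad w=n/t,\qquad\varepsilon=\gamma/(4t).$$
Place each unused vertex in one of $W_1,\dots,W_t$, uniformly and independently. Since $\gamma n/4\le|I|\le\gamma n/2$, we have $\mathbb E|W_i|\le w-\varepsilon n$ and $\mathbb E|N(S)\cap W_i|\ge w/2+2\varepsilon n$. By the Chernoff–Hoeffding bound and a union bound, we can fix the partition so that
$$|W_i|\le w\quad\text{and}\quad|N(S)\cap W_i|\ge w/2+\varepsilon n\qquad\text{for all }i\text{ and }S.\tag{4}$$

We embed further pieces in rounds $i=1,\dots,t-1$. At each moment of round $i$, let $A$, $B$ and $R$ be the sets of currently unused vertices in $W_1\cup\dots\cup W_{i-1}$, in $W_i$ and in $W_t$, respectively.

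> **Round $i$.** As long as $|A|\ge w$ and at most $w/2$ vertices of $W_i$ are used, embed the next piece by Lemma 3.

We check that each step is possible. A next piece exists because some vertex of $H$ is unused. By (4), we have $|N(S)\cap B|\ge\varepsilon n$ for every $S$. Together with $|A|\ge w\ge\varepsilon n$, this gives (i). Also by (4), we have $|N(S)\cap N(S')\cap W_t|\ge2\varepsilon n$. Each of the $O(\sqrt n)$ pieces uses $O(1)$ vertices of $W_t$, so (ii) holds as well.

Let $u_i$ be the number of unused vertices in $W_1\cup\dots\cup W_i$ at the end of round $i$, with $u_0=0$. We show by induction that $u_i\le2w$.

If round $i$ ends with $|A|<w$, then $u_i=|A|+|B|\le2w$. Otherwise more than $w/2$ vertices of $W_i$ have been used, all of them in this round. Every piece has $|J_A|\ge|J_B|$, so the round also used more than $w/2$ vertices of $W_1\cup\dots\cup W_{i-1}$. Hence
$$u_i\le u_{i-1}+|W_i|-w\le u_{i-1}\le2w.$$

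After the last round, at most $u_{t-1}+|W_t|\le3w\le\eta n$ vertices are unused. By Lemma 2, $H$ contains $T$. ∎

## 6. Two by-products

### An explicit bound

Fix $k$ and $\gamma$. In the proof above, $\log(1/\varepsilon)=O_{k,\gamma}(\Delta)$ and $q=O_k(\Delta^{2k-1})$. Inequality (2) holds once $\sqrt n>qD\varepsilon^{-q}$. Every other estimate only needs $n$ to exceed a polynomial in $\Delta$ and $1/\varepsilon$. So Theorem 1 holds with
$$n_0=\exp\bigl(O_{k,\gamma}(\Delta^{2k})\bigr).$$

### Quasirandom hosts

Following [9], call an $n$-vertex $k$-graph *$(\varrho,2,\xi)$-typical* if the following holds for every family $\mathcal S$ of one or two $(k-1)$-sets: the number of vertices that form an edge with every member of $\mathcal S$ is within $\xi n$ of $\varrho^{|\mathcal S|}n$. Lemmas 2 and 3 also give the companion theorem of [9].

**Theorem 4** ([9])**.** *For all $k,\Delta\ge2$ and $0<\varrho\le1$ there are $\xi>0$ and $n_0$ such that every $(\varrho,2,\xi)$-typical $k$-graph $H$ on $n\ge n_0$ vertices contains every tight $k$-tree $T$ on $n$ vertices with $\Delta_1(T)\le\Delta$.*

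*Proof.* Put $\gamma=\varrho^2/4$, define $\eta$ as in Section 3, and put $\xi=\eta\varrho^2/64$. Then (1) holds. The proofs of Lemmas 2 and 3 use the codegree condition only through (1), so both lemmas apply.

Embed $I$ by Lemma 2. Put each unused vertex into a set $W$ independently with probability $\eta/4$. By the Chernoff–Hoeffding bound, we can fix $W$ with $|W|\le\eta n/2$ and $|N(S)\cap N(S')\cap W|\ge\gamma\eta n/4$ for all $S,S'$.

Let $R$ be the set of currently unused vertices in $W$, and let $A=B$ be the set of those outside $W$. While $|A|\ge\eta n/2$, embed the next piece by Lemma 3, with a sufficiently small constant $\varepsilon$. Condition (ii) holds because only $O(\sqrt n)$ vertices of $W$ are ever used.

To check (i), let $g(v)$ be the proportion of $(k-1)$-subsets of $A$ that form an edge with $v$. Typicality gives
$$\sum_{v\in V}g(v)\ge(\varrho-\xi)n,\qquad\sum_{v\in V}g(v)^2\le(\varrho^2+\xi)n+n\Big/\binom{|A|}{k-1}.$$
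Hence $\sum_v(g(v)-\varrho)^2\le4\xi n$, so at most $16\xi n/\varrho^2=\eta n/4$ vertices have $g(v)<\varrho/2$. At least $\eta n/4$ vertices of $A$ therefore have $g(v)\ge\varrho/2$. So $A$ spans $\Omega(n^k)$ edges, which gives (i).

When the process stops, at most $\eta n$ vertices are unused, and Lemma 2 completes the proof. ∎
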